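\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\rk}{r}
\DeclareMathOperator{\cl}{cl}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}

\title{Small cocircuits in quadratically dense classes of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geelen proved that simple rank-$r$ matroids in a linearly dense
minor-closed class have cocircuits of size $o(r)$. We settle the
corresponding problem for quadratically dense classes: there is always
a cocircuit of size $O(r)$, and this order is attained in every such
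class. No representability assumption is needed. More generally, a
simple $n$-element member of the class has $\Omega(n/r)$ cocircuits
that use no element more than six times. We also extend the
Kostochka--Thomason bound for clique minors to these classes. The
proof counts the triangles merged by contracting a point to find a
dense frame minor, and then shows that all elements have bounded
support over a suitable basis after a bounded contraction.
\end{abstract}

\section{Introduction}

Let $M$ be a simple matroid of rank $r$ in a fixed minor-closed class.
How few elements can lie outside a hyperplane of $M$? The complement
of a hyperplane is a \emph{cocircuit}, and the least size of a
cocircuit is the \emph{cogirth}. For a connected graph this is the
edge-connectivity, which is at most $r$. For a matrix it is the minimum
distance of the code generated by the rows, and for a projective
geometry it is exponential in $r$.

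The total number of elements is well understood. Write $\eps(M)$ for
the number of points, or rank-one flats, of $M$. The Growth Rate
Theorem of Geelen, Kabell, Kung, and Whittle~\cite{GW,GKPG,GKW}
states that if a minor-closed class $\M$ omits some simple rank-two
matroid, then one of the following holds for some constant $c$.
\begin{enumerate}[label=(G\arabic*),leftmargin=*,itemsep=2pt,topsep=5pt]
    \item Every $M\in\M$ has $\eps(M)\le c\rk(M)$.
    \item All graphic matroids are in $\M$, and every $M\in\M$ has
    $\eps(M)\le c\rk(M)^2$.
    \item For some prime power $q$, all $\mathrm{GF}(q)$-representable
    matroids are in $\M$, and every $M\in\M$ has
    $\eps(M)\le cq^{\rk(M)}$.
\end{enumerate}
The class is called \emph{linearly}, \emph{quadratically}, or
\emph{exponentially dense}, respectively.

Let $g_\M(r)$ be the largest cogirth of a simple rank-$r$ member of
$\M$, or zero if there is no such member. In case (G3), projective
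geometries show that $g_\M(r)=\Theta(q^r)$. In case (G1),
Geelen~\cite{Geelen} proved that $g_\M(r)=o(r)$. This strengthened a
theorem of Geelen, Gerards, and Whittle~\cite{GGWdisjoint}, by which
members of such a class have many disjoint cocircuits when their rank
is large. Over finite fields, the same authors~\cite{GGWhighly} discuss
the dual problem for circuits in connection with their announced
structure theory. Davies, Hatzel, Knauer, McCarty, and
Ueckerdt~\cite{DHKMU} proved their conjecture that, over a fixed finite
field, excluding both a clique and a dual clique bounds the cogirth of
simple matroids by a constant.

Case (G2) includes the regular matroids and the frame matroids over a
finite group. It also includes the complex-representable matroids with
no $U_{2,\ell+2}$-minor, for $\ell\ge2$. For these, the bound
$\eps(M)\le r+(\ell-1)\binom r2$ was proved by Geelen, Nelson, and
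Walsh~\cite{GNW} in large rank and by Kroeker and
Lund~\cite[Theorem~1.5]{KL} in every rank. In any class of type (G2),
complete graphs and the density bound give
\[
    r\le g_\M(r)\le cr^2.
\]
The theorems of~\cite{Geelen,GGWdisjoint,DHKMU} do not apply, since
each excludes a clique. We show that the lower estimate has the correct
order.

Our terminology follows Oxley~\cite{Oxley}. A \emph{contraction} of
$M$ is a minor of the form $M/A$; its cocircuits are cocircuits of $M$.
The \emph{nullity} of a set $X$ is $|X|-\rk(X)$, and its \emph{girth}
is the least size of a circuit contained in $X$, or $\infty$ if $X$ is
independent. Sets are \emph{mutually skew} if the rank of their union
is the sum of their ranks. A \emph{frame matroid} is a restriction of a
matroid with a basis $B$ such that every element is spanned by at most
two elements of $B$.

\begin{theorem}\label{thm:main}
For every quadratically dense minor-closed class $\M$, there is a
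constant $\alpha$ such that every simple matroid in $\M$ of rank
$r\ge1$ has a cocircuit with at most $\alpha r$ elements.
\end{theorem}

Consequently, in the three cases of the Growth Rate Theorem,
\[
    g_\M(r)=o(r),\qquad g_\M(r)=\Theta(r),\qquad g_\M(r)=\Theta(q^r),
\]
respectively. In terms of excluded minors, forbidding one line and all
projective geometries of one rank forces the cogirth of simple matroids
to be $O(r)$.

We deduce Theorem~\ref{thm:main} from a packing theorem. One cannot ask
for disjoint cocircuits, because any two cocircuits of $M(K_n)$ meet.
However, the vertex stars of $K_n$ use each edge only twice, and this
property has the following general form.

\begin{theorem}\label{thm:packing}
For every quadratically dense minor-closed class $\M$, there is a
constant $\beta>0$ such that every $M\in\M$ of positive rank has a
collection of at least $\beta\eps(M)/\rk(M)$ cocircuits in which no
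element occurs more than six times.
\end{theorem}

Part of the proof also applies to clique minors. Nelson, Norin, and
Rivera Omana~\cite{NNR} showed that, when a fixed line and $M(K_n)$ are
excluded, the largest possible ratio $\eps(M)/\rk(M)$ is singly
exponential in $n$. In Section~\ref{sec:examples} we show that, within
any quadratically dense class, it is $O(n\sqrt{\log n})$, as it is for
graphs~\cite{Kostochka,Thomason}.

\subsection*{Proof sketch.}
Put $k=\eps(M)/\rk(M)$. In a minor with the most triangles per point,
contracting a point must merge many triangles. This produces
$\Omega(k)$ points such that a fixed proportion of their pairs lie in
triangles. The quadratic bound prevents these points from concentrating
in flats of small rank, so they contain an independent set with the
same property. Further contractions give a basis of size $\Omega(k)$ in
which almost every pair lies in a triangle. We then show that, after
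contracting a bounded set, every element is spanned by six basis
elements; otherwise some minor would have cubically many points. Each
sufficiently large block of basis elements now plays the role of a
vertex and gives a cocircuit.

\section{Dense frame minors}\label{sec:frame}

Fix a positive integer $c$ and put $L=4c$. Call a matroid
\emph{$c$-quadratic} if each of its minors $N$ satisfies
$\eps(N)\le c\rk(N)^2$. A line in such a minor has at most $L$ points.

A \emph{triangle} is a three-element circuit. Two elements are
\emph{joined} if some triangle contains both, and $G(N,X)$ denotes the
simple graph of joined pairs on a set $X\subseteq E(N)$. We will often
use two elementary facts. Replacing an element of a circuit by a
parallel element outside it gives a circuit. Also, contracting a set
skew to a circuit preserves that circuit. In particular,
\begin{equation}\label{eq:persist}
    \text{a joined pair of $N$ that is independent in $N/A$ is joined
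    in $N/A$.}
\end{equation}

The aim of this section is a basis with many joined pairs. The first
lemma adapts Mader's argument~\cite{Mader} for finding a dense
neighborhood in a minimal dense graph. Minimal dense minors are also
used in~\cite{GW,Geelen,NNR}. Here we maximize the ratio of triangles
to points, so that the rank does not enter the count.

\begin{lemma}\label{lem:neighborhood}
Let $M$ be $c$-quadratic, with $\eps(M)\ge k\rk(M)>0$ and $k\ge2$.
Then $M$ has a simple minor $N$ with a set $X$ such that
$|X|\ge k/(3L)$ and $G(N,X)$ has at least $|X|^2/(18L^2)$ edges.
\end{lemma}

\begin{proof}
For a simple minor $N$, let $T(N)$ be its number of triangles. For
$e\in E(N)$, let $T(e)$ count the triangles containing $e$, and let
$\Delta(e)$ be the sum of $|F|-2$ over all lines $F$ through $e$. Such
a line contributes $\binom{|F|-1}{2}$ to $T(e)$. Thus
\begin{equation}\label{eq:degree}
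    \eps(N)-\eps(N/e)=1+\Delta(e),\qquad
    \Delta(e)\le T(e)\le\frac L2\Delta(e).
\end{equation}
Let $N_0$ be a simple minor of least positive rank with
$\eps(N_0)\ge k\rk(N_0)$. Its rank is at least two, so minimality and
\eqref{eq:degree} give $T(e)>k-1\ge k/2$ for every $e\in E(N_0)$.
Hence $T(N_0)\ge k\eps(N_0)/6$.

Now choose a nonempty simple minor $N$ maximizing $D=T(N)/\eps(N)$, so
that $D\ge k/6$. Some element $e$ has $T(e)\le3D$. Comparing $N$ with
$N\setminus e$ gives $T(e)\ge D$. If $X$ is the set of elements joined
to $e$, then
\[
    \frac{2D}{L}\le\Delta(e)\le|X|\le2T(e)\le6D.
\]
For the simplification $N'$ of $N/e$, maximality gives
\begin{equation}\label{eq:lost}
    T(N)-T(N')\ge D\bigl(\eps(N)-\eps(N')\bigr)\ge\frac{2D^2}{L}.
\end{equation}

A triangle of $N$ with at most one element in $X$ does not span $e$,
so it maps to a triangle of $N'$. This map is injective. Indeed, each
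element outside $X\cup\{e\}$ forms its own parallel class in $N/e$.
Two such triangles with the same image therefore share two elements
and span the same line. That line avoids $e$, so none of its elements
become parallel, and the triangles are equal.

By \eqref{eq:lost}, at least $2D^2/L$ triangles have two or more
elements in $X$. Each pair lies in fewer than $L$ triangles, so
$G(N,X)$ has at least $2D^2/L^2\ge|X|^2/(18L^2)$ edges.
\end{proof}

In a projective geometry, the set $X$ would have logarithmic rank. The
next lemma rules this out. Its doubling argument is of the kind used
to bound two-query locally decodable codes; see Dvir and
Shpilka~\cite{DS}.

\begin{lemma}\label{lem:low-rank}
Let $N$ be simple and $c$-quadratic, let $Y\subseteq X\subseteq E(N)$,
and put $m=|X|$. At most $48L^2m^{3/2}\rk(Y)^{1/2}$ edges of $G(N,X)$
have an end in $Y$.
\end{lemma}

\begin{proof}
For real $\rho>0$, let $f(\rho)$ be the largest number of edges meeting
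a subset of $X$ of rank at most $\rho$. Then $f(\rho)=0$ for $\rho<1$.
Since $14/(1-2^{-1/2})<48$, it suffices to prove
\begin{equation}\label{eq:halving}
    f(\rho)\le f(\rho/2)+14L^2m^{3/2}\rho^{1/2}
    \qquad(1\le\rho\le m).
\end{equation}

Let $Y\subseteq X$ have rank at most $\rho$. Start with $F=\cl(Y)$.
While some $x\in X\setminus F$ has more than $9c\rho$ neighbors in
$Y$, replace $F$ by $\cl(F\cup\{x\})$. The lines from $x$ to these
neighbors are distinct and each meets the old flat in one point, so
their third points add more than $9c\rho$ elements to $F$. After
$\lceil\rho\rceil$ steps we would have more than $9c\rho^2$ points in
rank at most $3\rho$, which is impossible. The process therefore stops
with
\[
    \rk(F)\le2\rho,\qquad |F|\le L\rho^2.
\]
Put $W=X\cap F$. All but at most $9c\rho m$ of the edges meeting $Y$
have both ends in $W$.

Let $K=4m/\rho$ and $\lambda=\log_2(2K)$. We grow a set
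$A\subseteq F$, initially empty. For $x\in W$, put $w(x)=\infty$ if
$x\in\cl(A)$, and otherwise let $w(x)$ count the elements of $W$ in the
parallel class of $x$ in $N/A$. No $w(x)$ decreases as $A$ grows, and
\[
    \Phi=\sum_{x\in W}\log_2\min\{w(x),2K\}
\]
lies between $0$ and $m\lambda$. Call $x$ \emph{light} if $w(x)<K$.
Call an edge of $G(N,W)$ \emph{active} if its ends are light and not
parallel in $N/A$.

Suppose there are more than $4L^2\rho m\lambda$ active edges. Complete
each to a triangle of $N$. The third points lie in $F$, so one point
$z$ is used for more than $4Lm\lambda/\rho$ active edges. These
triangles survive in $N/A$. Adding $z$ to $A$ therefore merges the two
parallel classes at the ends of each of these edges, and at least
doubles $w$ at an end where $w$ was smallest. An element $x$ is an end
of at most $L$ of these edges, as they all lie on the line through $x$
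and $z$. Hence $\Phi$ increases by more than $4m\lambda/\rho$.

After fewer than $\rho/4$ such additions, at most $4L^2\rho m\lambda$
edges are active. The elements of $W$ that are not light then have rank
in $N$ at most $|A|+m/K\le\rho/2$, so they meet at most $f(\rho/2)$
edges. At most $K|W|\le4L\rho m$ edges have light ends that are
parallel in $N/A$. Altogether,
\[
    f(\rho)\le f(\rho/2)+(9c+4L)\rho m+4L^2\rho m\log_2(8m/\rho).
\]
We have $9c+4L\le2L^2$, and $\log_2(8u)\le3\sqrt u$ for $u\ge1$. This
proves \eqref{eq:halving}.
\end{proof}

\begin{proposition}\label{prop:frame}
There are constants $a,k_0>0$, depending only on $c$, with the
following property. If $M$ is $c$-quadratic and
$\eps(M)\ge k\rk(M)>0$ with $k\ge k_0$, then some contraction $N$ of
$M$ has a nonempty basis $B$ for which $G(N,B)$ has at least $ak|B|$
edges.
\end{proposition}

\begin{proof}
Put
\[
    \gamma=\frac1{18L^2},\qquad
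    \eta=\left(\frac{\gamma^3}{768L^2}\right)^2,\qquad
    k_0=\frac{6L}{\eta},\qquad a=\frac{\gamma\eta}{48L}.
\]
Take a minor $N_1$ and a set $X$ from Lemma~\ref{lem:neighborhood}, and
let $m=|X|$. The graph $G(N_1,X)$ has at least $\gamma m^2$ edges.
Repeatedly removing vertices of degree less than $\gamma m$ leaves a
nonempty set $X'$ inducing minimum degree at least $\gamma m$. In
particular, $|X'|\ge\gamma m$. A set $Y\subseteq X'$ meets at least
$\gamma m|Y|/2$ edges. If $\rk(Y)\le\eta m$, then
Lemma~\ref{lem:low-rank} gives
\begin{equation}\label{eq:spread}
    |Y|\le96L^2\gamma^{-1}\sqrt\eta\,m
    =\frac{\gamma^2m}{8}\le\frac\gamma8|X'|.
\end{equation}

Let $j=\lfloor\eta m\rfloor\ge2$, and choose $x_1,\ldots,x_j$
independently and uniformly from $X'$. The expected number of pairs of
indices giving joined elements is at least
$\gamma\binom j2\ge\gamma j^2/4$. Discard each index $i$ with
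$x_i\in\cl(\{x_1,\ldots,x_{i-1}\})$. By \eqref{eq:spread}, the expected
number of discarded indices is at most $\gamma j/8$, and each lies in
fewer than $j$ pairs. For some outcome, the retained elements therefore
form an independent set $B$ with at least $\gamma j^2/8$ joined pairs.
Since $|B|\le j$ and $j\ge\eta k/(6L)$, this number is at least
$ak|B|$.

The minor $N_1$ is a restriction of a contraction $M/A$. Extend $B$ to
a basis of $M/A$ and contract the added elements. By
\eqref{eq:persist}, every joined pair of $B$ remains joined.
\end{proof}

\section{Graph and matroid reductions}\label{sec:reductions}

We first show how to make the graph of joined pairs nearly complete.
We then identify a configuration that no $c$-quadratic matroid
contains.

\begin{lemma}\label{lem:realize}
Let $B$ be a basis of $N$, and let $H$ be a simple minor of $G(N,B)$.
Then some contraction $N'$ of $N$ has a basis $B'$ such that $G(N',B')$
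has a spanning subgraph isomorphic to $H$.
\end{lemma}

\begin{proof}
To delete a vertex $x$, contract the element $x$ and apply
\eqref{eq:persist}. To contract an edge $xy$, choose a triangle
$\{x,y,z\}$ and contract $z$. Both $B\setminus\{x\}$ and
$B\setminus\{y\}$ are bases of $N/z$, so every joined pair of $B$ other
than $\{x,y\}$ remains joined. Since $x$ and $y$ are now parallel, $x$
is joined to all the other neighbors of $y$. We keep the basis
$B\setminus\{y\}$.
\end{proof}

The next lemma is a known application of the random branch sets of
Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason}. Nguyen~\cite{Nguyen}
gives much better constants; the short proof below is enough here.

\begin{lemma}\label{lem:near-complete}
For every $\theta>0$, there are $b,d_0>0$ such that, for $d\ge d_0$,
every nonempty simple graph $G$ with at least $d|V(G)|$ edges has a
minor on $s\ge bd$ vertices in which each vertex is nonadjacent to at
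most $\theta s$ other vertices.
\end{lemma}

\begin{proof}
We may take $d$ to be an integer and $G$ to be minor-minimal with the
stated property. Then $G$ has exactly $d|V(G)|$ edges and no isolated
vertex, and the ends of each edge have at least $d$ common neighbors.
The neighbors of a vertex of least degree induce a graph $H_0$ on $n$
vertices, where $d<n\le2d$, with minimum degree at least $n/2$.

There is a subgraph $H$ of $H_0$, of minimum degree at least $3n/8$,
that stays connected when at most $n/8$ vertices are removed. Indeed,
if $H_0$ itself does not qualify, remove a separating set of size at
most $n/8$ and take a smallest component. It has at most $n/2$
vertices, so any two of them have at least $n/4$ common neighbors in it.

Choose a positive integer $h$ with $p=(3/4)^h\le\theta/4$, and put
$u=\lfloor n/(64h)\rfloor$. We successively choose $u$ disjoint
connected vertex sets in $H$, each of size at most $8h$. At each stage,
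the unused vertices induce a connected graph $R$ of minimum degree at
least $n/4$. Its diameter is at most eight, since it cannot contain
four disjoint closed neighborhoods. Choose $h$ vertices of $R$
independently and uniformly, and connect them to the first by shortest
paths. Each earlier set has at least $n/4$ neighbors in $R$, and so is
nonadjacent to the new set with probability at most $p$. We may thus
choose the new set to be nonadjacent to at most a proportion $p$ of the
earlier sets.

Contracting these sets gives a minor with $u$ vertices and at most
$pu^2/2$ nonadjacent pairs. Remove the at most $u/2$ vertices having
more than $2pu$ nonneighbors. The remaining graph has the required
properties with $d_0=64h$ and $b=1/(256h)$.
\end{proof}

The following lemma is related to the Erd\H{o}s--P\'osa theorem of
Geelen and Kabell~\cite{GKEP}. We need skew circuits of a prescribed
size, and obtain them directly.

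\begin{lemma}\label{lem:skew}
For every positive integer $p$, there is an integer $t\ge1$ such that
every $c$-quadratic matroid of girth at least seven and nullity at
least $t$ has a direct sum of $p$ copies of $U_{3,4}$ as a minor.
\end{lemma}

\begin{proof}
Define
\[
    \rho_0=0,\qquad \rho_{j+1}=\rho_j+6(c\rho_j^2+p),\qquad
    t=c\rho_6^2+1.
\]
Let $P$ be a counterexample with as few elements as possible.
Contracting a nonloop preserves nullity, so contracting any element
creates a circuit of size at most six. Hence every element of $P$ lies
in a seven-element circuit. We construct flats $K_0,\ldots,K_6$ such
that
\begin{equation}\label{eq:flats}
    \rk(K_j)\le\rho_j,\qquad \rk(K_j\cup C)-\rk(K_j)\le6-j
\end{equation}
for every seven-element circuit $C$. Then $K_6=E(P)$, which gives the
contradiction $|E(P)|\le c\rho_6^2<t$.

Start with $K_0=\varnothing$. Given $K=K_j$ with $j\le5$, take a
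maximal list $C_1,\ldots,C_u$ of seven-element circuits, none contained
in $K$, such that the sets $C_i\setminus K$ are mutually skew in $P/K$.
Each $C_i\setminus K$ contains a circuit $D_i$ of $P/K$. Let
$\Lambda=\{i:|D_i|\le3\}$, choose $x_i\in D_i$ for $i\in\Lambda$, and
put
\[
    A=\bigcup_{i\in\Lambda}(D_i\setminus\{x_i\}).
\]
Let $i,i'\in\Lambda$, possibly equal. The set $D_i\cup D_{i'}$ has at
most six elements and so is independent in $P$. By mutual skewness, the
rest of $A$ is independent in $P/(K\cup D_i\cup D_{i'})$. Thus
$A\cup\{x_i,x_{i'}\}$ is independent in $P$. It follows that the
elements $x_i$ give distinct points of $P/A$. They are spanned there by
$K$, so $|\Lambda|\le c\rho_j^2$.

Fewer than $p$ of the circuits $D_i$ have four or more elements, since
otherwise we could contract surplus elements to obtain the required
minor. Hence $u<c\rho_j^2+p$, and the flat
$K_{j+1}=\cl(K\cup C_1\cup\cdots\cup C_u)$ has rank at most
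$\rho_{j+1}$. If a seven-element circuit $C$ is not contained in
$K_{j+1}$, then maximality of the list shows that $C\setminus K$ is not
skew to $K_{j+1}\setminus K$ in $P/K$. Its rank over $K_{j+1}$ is
therefore smaller than its rank over $K$. This proves \eqref{eq:flats}
for $j+1$.
\end{proof}

\begin{lemma}\label{lem:obstruction}
There is an integer $t\ge1$, depending only on $c$, such that no
$c$-quadratic matroid has a set of pairwise joined elements with girth
at least seven and nullity at least $t$.
\end{lemma}

\begin{proof}
Choose $q$ with $\binom q3>cq^2$, and take $t$ from
Lemma~\ref{lem:skew} with $p=q+\binom q3$. Suppose that such a set
exists. Applying Lemma~\ref{lem:skew} to it and using
\eqref{eq:persist}, we obtain a $c$-quadratic matroid $N$ with $p$
mutually skew four-element circuits whose union is pairwise joined.

Form a set $V$ by taking one element from each of $q$ of these
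circuits. Index the other circuits by the three-element subsets $T$ of
$V$, writing the circuit for $T$ as
\[
    \{y_T\}\cup\{x_{T,v}:v\in T\}.
\]
Choose triangles $\{v,x_{T,v},z_{T,v}\}$, and let $Z$ consist of all
the $z_{T,v}$. The union of $V$ and all the $x_{T,v}$ is independent
and is spanned by $V\cup Z$. Comparing sizes shows that $V$ and $Z$ are
disjoint and $V\cup Z$ is independent.

In $N/Z$, the set $V$ is independent and $x_{T,v}$ is parallel to $v$.
The circuit indexed by $T$ thus retains rank three and remains a
circuit. Hence $T\cup\{y_T\}$ is a circuit of $N/Z$. The elements $y_T$
have distinct minimal spanning subsets in $V$, so they give
$\binom q3$ points in a flat of rank $q$. This contradicts the choice
of $q$.
\end{proof}

Finally, large girth and given nullity can be retained on a bounded
set. The argument is the dual matroid form of the sparse connectivity
certificates of Nagamochi and Ibaraki~\cite{NI}.

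\begin{lemma}\label{lem:certificate}
Let $P$ be a matroid on $E$ with nullity $t$ and girth at least seven.
There is a set $J_0$ of at most $7t$ elements such that
$P/(E\setminus J_0)$ has nullity $t$ and girth at least seven.

Suppose also that $G$ is a graph on $E$ in which each vertex is
nonadjacent to at most $h$ other vertices, and that $P$ has girth
greater than $7t(h+1)$. Then $J_0$ can be chosen to be a clique of $G$.
\end{lemma}

\begin{proof}
The dual $P^*$ has rank $t$. For $i=1,\ldots,7$, let $I_i$ be a basis
of $P^*\setminus(I_1\cup\cdots\cup I_{i-1})$, and let $J_0$ be the
union of these sets. A cocircuit of $P^*$ with an element outside $J_0$
meets every $I_i$, because $I_i$ spans that element. Thus every
cocircuit of $P^*$ has at least seven elements in $J_0$. The
restriction $P^*|J_0$ therefore has rank $t$ and cogirth at least
seven. Its dual is $P/(E\setminus J_0)$.

Under the additional hypothesis, build seven disjoint bases of $P^*$
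one element at a time. An unfinished basis lies in a hyperplane of
$P^*$, whose complement has more than $7t(h+1)$ elements. One of these
is distinct from, and adjacent to, every element chosen so far. Add it
to the unfinished basis.
\end{proof}

\section{Proof of the cocircuit bounds}\label{sec:bounds}

Geelen and Nelson~\cite{GN} proved that a matroid with a spanning
clique, and with no large balanced uniform matroid or projective
geometry as a minor, is close to a frame matroid. We need a statement
of this kind when a small proportion of the pairs are not joined.
Passing to a complete minor of the graph in
Proposition~\ref{prop:frame} could lose a factor of order
$\sqrt{\log k}$.

For the rest of this section, $t$ is the integer from
Lemma~\ref{lem:obstruction}.

\begin{proposition}\label{prop:support}
There are constants $\theta,s_0>0$, depending only on $c$, with the
following property. Let $N$ be $c$-quadratic, with a basis $B$ of size
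$s\ge s_0$ such that each vertex of $G(N,B)$ is nonadjacent to at most
$\theta s$ other vertices. Then there is a set $C$ with $|C|<2t$ such
that every element of $N$ is spanned by $C$ together with at most six
elements of $B$.
\end{proposition}

\begin{proof}
Put
\[
    \delta_i=\frac1{2(2t)^i},\qquad
    \theta=\frac{\delta_t}{14t},\qquad
    s_0=\frac{50t^2}{\delta_t}.
\]
In particular, $\theta s\ge1$. For an independent set $C$ disjoint from
$B$, let $g(C)$ be the girth of $B$ in $N/C$. The nullity of $B$ in
$N/C$ is $|C|$. Observe that if $e\notin B\cup\cl(C)$ and
$g(C\cup\{e\})\le h<g(C)$, then
\begin{equation}\label{eq:span}
    e\in\cl(C\cup S)\quad\text{for some $S\subseteq B$ with $|S|\le h$.}
\end{equation}
Indeed, a smallest circuit $S\subseteq B$ of $N/(C\cup\{e\})$ is
independent in $N/C$, and so spans $e$ there. For $e\in B\cup\cl(C)$
and $h\ge1$, assertion \eqref{eq:span} is immediate.

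Let $i\in\{0,\ldots,t\}$ be largest such that some independent set
$C_0$, disjoint from $B$, has $|C_0|=i$ and $g(C_0)>\delta_is$. The
empty set qualifies for $i=0$. If $i=t$, then
$g(C_0)>14t\theta s\ge7t(\theta s+1)$. Lemma~\ref{lem:certificate}
gives a clique $J_0$ of $G(N,B)$ with nullity $t$ and girth at least
seven in $N/(C_0\cup(B\setminus J_0))$. Its elements remain pairwise
joined by \eqref{eq:persist}, contrary to
Lemma~\ref{lem:obstruction}. Thus $i<t$. By maximality and
\eqref{eq:span}, every element $e$ has a set $S_e\subseteq B$ with
\[
    e\in\cl(C_0\cup S_e),\qquad |S_e|\le\delta_{i+1}s.
\]

Now choose a maximal independent set $C\supseteq C_0$, disjoint from
$B$, subject to $|C\setminus C_0|\le t$ and $g(C)\ge7$. If
$|C\setminus C_0|<t$, then \eqref{eq:span} holds for every element with
$h=6$, and we are done. Suppose that $|C\setminus C_0|=t$, and put
\[
    J=\bigcup_{e\in C\setminus C_0}S_e.
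\]
Then $|J|\le\delta_is/2$. In $N/C_0$, the set $J$ is independent and
spans $C\setminus C_0$. Hence, in $N/C$, it has nullity $t$ and girth
at least seven. By Lemma~\ref{lem:certificate}, some $J_0\subseteq J$
with $|J_0|\le7t$ has nullity $t$ and girth at least seven in
\[
    N_1=N/(C\cup(J\setminus J_0)).
\]
We use elements of $B\setminus J$ to join all pairs of $J_0$.

There are fewer than $25t^2\le\delta_is/2$ such pairs. Each has at
least $s-2\theta s-|J|\ge s/2$ common neighbors in $G(N,B)$ outside
$J$. Order $J_0$, and for its pairs $x<y$ choose distinct common
neighbors $w_{xy}\in B\setminus J$. Let $W$ be the set of these
neighbors. Since $|J\cup W|\le\delta_is$, the set $J\cup W$ is
independent in $N/C_0$. As $C\subseteq\cl(C_0\cup J)$, it follows that
$W$ is independent in $N/(C\cup J)=N_1/J_0$.

Choose triangles $\{x,w_{xy},z_{xy}\}$ of $N$, and let $Z$ consist of
the elements $z_{xy}$. In $N_1/J_0$, each $z_{xy}$ is parallel to
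$w_{xy}$, so $Z$ is independent there. Thus $Z$ is skew to $J_0$ in
$N_1$, and $J_0$ has the same nullity and girth in $N_1/Z$ as in $N_1$.
In $N_1/Z$, the element $w_{xy}$ is parallel to $x$. The pair
$\{w_{xy},y\}$ is therefore independent, and it remains joined by
\eqref{eq:persist}. Hence $x$ and $y$ are joined. This holds for every
pair of $J_0$, contradicting Lemma~\ref{lem:obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Choose $c$ so that all members of $\M$ are $c$-quadratic, and put
$k=\eps(M)/\rk(M)$. We may assume that $k$ is larger than any given
constant depending on $c$, since otherwise one cocircuit suffices after
decreasing $\beta$.

Take $\theta$ and $s_0$ from Proposition~\ref{prop:support}. By
Proposition~\ref{prop:frame} and Lemmas~\ref{lem:realize}
and~\ref{lem:near-complete}, some contraction $N$ of $M$ has a basis
$B$ of size $s\ge abk\ge s_0$ satisfying the hypothesis of
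Proposition~\ref{prop:support}. Let $C$ be the resulting set. For each
$e\in E(N)$, fix $B_e\subseteq B$ with $|B_e|\le6$ and
$e\in\cl_N(C\cup B_e)$.

Choose $\lfloor s/(2t)\rfloor\ge abk/(4t)$ disjoint subsets of $B$,
each of size $2t$. For each chosen set $Q$,
\[
    \rk_N\bigl(C\cup(B\setminus Q)\bigr)\le|C|+s-2t<s.
\]
There is therefore a cocircuit $D_Q$ of $N$ disjoint from
$\cl_N(C\cup(B\setminus Q))$. It meets $B$ in a nonempty subset of $Q$,
so these cocircuits are distinct. If $e\in D_Q$, then $B_e$ meets $Q$.
Thus no element belongs to more than six of them. Finally, they are
cocircuits of $M$, because $N$ is a contraction of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M\in\M$ be simple, with $n$ elements and rank $r$.
Theorem~\ref{thm:packing} gives at least $\beta n/r$ cocircuits of
total size at most $6n$. The smallest has at most $6r/\beta$ elements.
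\end{proof}

\section{Examples and consequences}\label{sec:examples}

Every quadratically dense class contains $M(K_{r+1})$, which has rank
and cogirth $r$. A collection of its cocircuits using each element at
most six times has at most $6\eps(M(K_{r+1}))/r$ members. Thus
Theorems~\ref{thm:main} and~\ref{thm:packing} are both sharp up to
their constants in every such class.

The constant in Theorem~\ref{thm:main} must depend on the class.
Consider the rank-$r$ Dowling geometry over a group of order
$m$~\cite{Dowling}, which has $r+m\binom r2$ points. Each of its
hyperplanes consists of the points spanned by $z$ joints, where
$0\le z\le r-1$, and a balanced complete graph on the other joints. Its
size is
\[
    z+m\binom z2+\binom{r-z}{2}.
\]
This convex function of $z$ is largest at $z=r-1$, so the cogirth is
$m(r-1)+1$. For a cyclic group, the geometry is complex-representable
and has no $U_{2,m+3}$-minor. Our proof gives much larger constants
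than these examples require, and we do not determine the best ones.

\begin{corollary}\label{cor:matrix}
For every integer $\ell\ge2$, there is a constant $\alpha_\ell$ with
the following property. Let $A$ be a complex matrix of rank $r\ge1$
with nonzero, pairwise nonparallel columns, whose column matroid has no
$U_{2,\ell+2}$-minor. Then the row space of $A$ contains a nonzero
vector with at most $\alpha_\ell r$ nonzero entries.
\end{corollary}

\begin{proof}
The complex-representable matroids with no $U_{2,\ell+2}$-minor form a
quadratically dense class, by the bound of~\cite[Theorem~1.5]{KL}
stated in the introduction. The cocircuits of a column matroid are the
minimal supports of nonzero vectors in the row space, so
Theorem~\ref{thm:main} applies.
\end{proof}

Nelson, Norin, and Rivera Omana~\cite[Conjectures~1.7 and~1.8]{NNR}
conjectured asymptotic formulas of order $n\sqrt{\log n}$ for the
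density of real- and complex-representable matroids excluding a line
and $M(K_n)$. Our last corollary gives this order of magnitude, though
not the conjectured constants, in every quadratically dense class.

\begin{corollary}\label{cor:clique}
For every quadratically dense minor-closed class $\M$, there is a
constant $\kappa$ such that, for all $n\ge3$, every $M\in\M$ with no
$M(K_n)$-minor satisfies
\[
    \eps(M)\le\kappa\,n\sqrt{\log n}\,\rk(M).
\]
\end{corollary}

\begin{proof}
By~\cite[Theorem~1.5]{NNR}, a simple frame matroid of sufficiently
large rank $s$, with no $U_{2,\ell+2}$-minor and no $M(K_n)$-minor, has
$O_\ell(n\sqrt{\log n}\,s)$ elements. The two excluded matroids are
connected, so taking direct sums of copies extends this bound to every
rank.

Choose $c$ so that all members of $\M$ are $c$-quadratic. We may assume
that $M$ has positive rank and that $k=\eps(M)/\rk(M)\ge k_0$. Take $N$
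and $B$ from Proposition~\ref{prop:frame}. Restrict $N$ to $B$ together
with one third element of a triangle on each joined pair of $B$. This
is a simple frame matroid of rank $|B|$ with at least $ak|B|$ elements.
It has neither a $U_{2,L+1}$-minor nor an $M(K_n)$-minor. Hence
$ak=O_c(n\sqrt{\log n})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DHKMU}
J.~Davies, M.~Hatzel, K.~Knauer, R.~McCarty, and T.~Ueckerdt.
Girth in $\mathrm{GF}(q)$-representable matroids.
\emph{Bull. Lond. Math. Soc.}, 2025. doi:10.1112/blms.70159.

\bibitem{Dowling}
T.~A. Dowling.
A class of geometric lattices based on finite groups.
\emph{J. Combin. Theory Ser. B}, 14:61--86, 1973.

\bibitem{DS}
Z.~Dvir and A.~Shpilka.
Locally decodable codes with two queries and polynomial identity
testing for depth 3 circuits.
\emph{SIAM J. Comput.}, 36:1404--1434, 2007.

\bibitem{Geelen}
J.~Geelen.
Small cocircuits in matroids.
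\emph{European J. Combin.}, 32:795--801, 2011.

\bibitem{GGWdisjoint}
J.~Geelen, B.~Gerards, and G.~Whittle.
Disjoint cocircuits in matroids with large rank.
\emph{J. Combin. Theory Ser. B}, 87:270--279, 2003.

\bibitem{GGWhighly}
J.~Geelen, B.~Gerards, and G.~Whittle.
The highly connected matroids in minor-closed classes.
\emph{Ann. Comb.}, 19:107--123, 2015.

\bibitem{GKEP}
J.~Geelen and K.~Kabell.
The Erd\H{o}s--P\'osa property for matroid circuits.
\emph{J. Combin. Theory Ser. B}, 99:407--419, 2009.

\bibitem{GKPG}
J.~Geelen and K.~Kabell.
Projective geometries in dense matroids.
\emph{J. Combin. Theory Ser. B}, 99:1--8, 2009.

\bibitem{GKW}
J.~Geelen, J.~P.~S. Kung, and G.~Whittle.
Growth rates of minor-closed classes of matroids.
\emph{J. Combin. Theory Ser. B}, 99:420--427, 2009.

\bibitem{GN}
J.~Geelen and P.~Nelson.
The structure of matroids with a spanning clique or projective geometry.
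\emph{J. Combin. Theory Ser. B}, 127:65--81, 2017.

\bibitem{GNW}
J.~Geelen, P.~Nelson, and Z.~Walsh.
Excluding a line from $\mathbb C$-representable matroids.
\emph{Mem. Amer. Math. Soc.}, 2024.

\bibitem{GW}
J.~Geelen and G.~Whittle.
Cliques in dense $\mathrm{GF}(q)$-representable matroids.
\emph{J. Combin. Theory Ser. B}, 87:264--269, 2003.

\bibitem{Kostochka}
A.~V. Kostochka.
Lower bound of the Hadwiger number of graphs by their average degree.
\emph{Combinatorica}, 4:307--316, 1984.

\bibitem{KL}
M.~E. Kroeker and B.~Lund.
Ordinary lines, point degrees, and matroid density.
arXiv:2610.21415, 2026.

\bibitem{Mader}
W.~Mader.
Homomorphies\"atze f\"ur Graphen.
\emph{Math. Ann.}, 178:154--168, 1968.

\bibitem{NI}
H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning
subgraph of a $k$-connected graph.
\emph{Algorithmica}, 7:583--596, 1992.

\bibitem{NNR}
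P.~Nelson, S.~Norin, and F.~Rivera Omana.
On the density of matroids omitting a complete-graphic minor.
arXiv:2306.15061, 2023.

\bibitem{Nguyen}
T.~H. Nguyen.
Linear-sized minors with given edge density.
Preprint, 2022.

\bibitem{Oxley}
J.~Oxley.
\emph{Matroid Theory}.
Oxford University Press, second edition, 2011.

\bibitem{Thomason}
A.~Thomason.
An extremal function for contractions of graphs.
\emph{Math. Proc. Cambridge Philos. Soc.}, 95:261--265, 1984.

\end{thebibliography}
\end{document}
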